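\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
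\newtheorem*{thmd}{Theorem D}

\begin{document}

\title{Splitting of toric vector bundles over arbitrary semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study torus-equivariant vector bundles on toric schemes over a commutative semiring. We prove Klyachko's classification, as an equivalence of categories, over every semiring and for all dualizable sheaves. We then show that the equivariant splitting theorem of Jun, Mincheva and Tolliver extends from idempotent semifields to all zero-sum-free semirings, and to no other semiring. Finally, we determine all pairs of a fan and a semiring without ring factors for which every toric vector bundle splits. For simplicial or quasi-projective fans we do this for every semiring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative algebraic geometry of To\"en and Vaqui\'e \cite{TV09} provides schemes and quasi-coherent sheaves over any commutative semiring. Toric schemes are among the simplest examples, because they are glued along monomial maps. A fan $\Delta$ defines a scheme $X_R$ over every semiring $R$, and one can ask how the geometry of $X_R$ depends on the amount of subtraction available in $R$.

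At one extreme are the rings. At the other are the zero-sum-free semirings, such as $\N$, $\mathbb{R}_{\geq 0}$ and the tropical semifield $\mathbb{T}$, in which only $0$ has a negative. Between them lie semirings such as
\[
\N\oplus\Z\epsilon\subseteq\Z[\epsilon]/(\epsilon^2)\qquad\text{and}\qquad \mathbb{U}=\N+T\Z[T]\subseteq \Z[T].
\]

Over a field, Klyachko \cite{Kly89} classified toric vector bundles by vector spaces with compatible filtrations. Payne \cite{Pay08} gave a version for families over schemes of finite type over $\Z$. Kaveh, Manon and Tsvelikhovskiy \cite{KMT22} treated toric schemes over a discrete valuation ring. They also gave a splitting criterion for an individual bundle, and a non-split example on $\PP^1$ over $\Z_2$.

Over semirings, Jun, Mincheva and Tolliver showed in \cite{JMT20} that vector bundles on irreducible zero-sum-free schemes are sums of line bundles. In \cite{JMT24}, which is our starting point, they took up the equivariant theory. For an idempotent semifield $K$ they proved that every toric vector bundle on $X_K$ is uniquely a sum of toric line bundles \cite[Theorem D]{JMT24}. They deduced a bijection between isomorphism classes of toric vector bundles and of Klyachko data \cite[Theorem F]{JMT24}. Their proofs use irreducibility and the fact that the relevant invertible matrices are monomial.

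Local freeness is not the only reasonable finiteness condition over semirings. Borger and Jun \cite{BJ24} showed that the dualizable modules are the finitely generated projective ones, and these need not be locally free. Macpherson \cite{Mac15} classified projective modules over idempotent semirings that are free on a monoid. The matroidal vector bundles of Khan and Maclagan \cite{KhM24} and of Kaveh and Manon \cite{KaM24} are objects of a different kind, which we do not consider.

In this paper we remove all hypotheses on the base from the classification theorem, and we find the exact range of the splitting theorem. We treat dualizable sheaves along with vector bundles.

\subsection{Summary of results}
Let $\PL(\Delta)$ be the group of integral piecewise linear functions on $\Delta$, and let $\cO(\varphi)$ be the toric line bundle attached to $\varphi\in\PL(\Delta)$. By a \emph{toric sheaf} we mean a torus-equivariant sheaf on $X_R$ which is locally a retract of a free sheaf of finite rank. It is a \emph{toric vector bundle} if it is locally free.

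Klyachko's compatibility condition asks for a direct sum decomposition on each cone, that is, for orthogonal projectors whose sum is the identity. We drop the requirement that the summands be orthogonal projectors, and call the resulting objects \emph{Klyachko modules} (Definition \ref{def: Klyachko}).

\begin{thma}[Theorem \ref{thm: Klyachko}]
For every semiring $R$ and every fan $\Delta$, the category of toric sheaves on $X_R$ is equivalent to the category of Klyachko modules. Toric vector bundles correspond to locally free $R$-modules of finite rank with filtrations satisfying Klyachko's original condition.
\end{thma}

Bundles pulled back from $\Spec R$ need not be sums of line bundles. We therefore say that a toric sheaf \emph{splits} if it is equivariantly isomorphic to a finite sum
\[
\bigoplus_{\varphi\in\PL(\Delta)}P_\varphi\otimes_R\cO(\varphi)
\]
for some $R$-modules $P_\varphi$. For a vector bundle the $P_\varphi$ are locally free. So over a local semiring, such as a semifield, a split vector bundle is a sum of toric line bundles. We say that a toric sheaf \emph{weakly splits} if it is an equivariant retract of a finite sum of bundles $\cO(\varphi)$.

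\begin{thmb}[Theorem \ref{thm: zero-sum-free}, Corollaries \ref{cor: line bundles} and \ref{cor: examples}]
The following conditions on a semiring $R$ are equivalent.
\begin{enumerate}
\item $R$ is zero-sum-free.
\item For every fan, every toric sheaf on $X_R$ weakly splits.
\item For every fan, every toric vector bundle on $X_R$ splits.
\item Every toric vector bundle of rank two on $(\PP^1\times\PP^1)_R$ splits.
\end{enumerate}
In this case the splitting is unique. If moreover $\Spec R$ is irreducible, every toric vector bundle is a direct sum of toric line bundles, uniquely up to order.
\end{thmb}

Over other semirings the answer depends on the fan. Let $V\subseteq R$ be the ideal of elements which have an additive inverse. Let $\Delta_+(\varphi)$ be the set of rays on which $\varphi$ is positive. Call a set of rays \emph{disconnected} if it is the union of two nonempty sets such that no cone of $\Delta$ contains a ray from each, and \emph{connected} otherwise. We consider two conditions on $\Delta$.
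\begin{enumerate}
\item[(C1)] For every $\varphi\in\PL(\Delta)$, the set $\Delta_+(\varphi)$ is connected.
\item[(C2)] There is a cone $\sigma_0\in\Delta$ such that the only $\varphi\geq0$ in $\PL(\Delta)$ which vanishes on $\sigma_0$ is $\varphi=0$.
\end{enumerate}
On the complex toric variety, (C1) says that $H^1$ of every line bundle vanishes (cf.\ \cite[\S 9.1]{CLS}), and (C2) says that the nonzero invariant effective Cartier divisors have a common point. We use only the combinatorial formulations.

We say that $R$ has \emph{no ring factor} if $V$ contains no nonzero element $e$ with $e^2=e$. Such an element gives a decomposition $R=eR\times(1-e)R$ in which $eR$ is a ring. In particular, a semiring with connected spectrum is either a ring or has no ring factor.

\begin{thmc}[Theorem \ref{thm: classification}]
Let $R$ be a semiring with no ring factor, and let $\Delta$ be any fan. Every toric vector bundle on $X_R$ splits if and only if one of the following holds:
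\begin{enumerate}
\item $V=0$;
\item $\Delta$ satisfies \textup{(C1)} and $1+V\subseteq R^\times$;
\item $\Delta$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
In each of these cases every toric sheaf weakly splits.
\end{thmc}

To prove this we regard a bundle over $R$ as a deformation of its reduction modulo $V$, which splits by Theorem B. Condition (C1) prevents a split bundle from deforming, and (C2) prevents it from degenerating.

Call $\Delta$ \emph{divisorial} if for each cone $\sigma$ there is $\theta_\sigma\in\PL(\Delta)$ which vanishes on $\sigma$ and is positive on all rays outside $\sigma$. Simplicial fans and quasi-projective fans are divisorial. For these fans no hypothesis on $R$ is needed. Say that $V$ is \emph{regular} if $t\in t^2R$ for every $t\in V$.

\begin{thmd}[Theorem \ref{thm: divisorial}]
Let $R$ be any semiring and let $\Delta$ be divisorial. Every toric vector bundle on $X_R$ splits if and only if one of the following holds:
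\begin{enumerate}
\item $V=0$;
\item $\Delta$ satisfies \textup{(C1)} and $1+V\subseteq R^\times$;
\item $\Delta$ consists of the faces of one cone;
\item $\Delta$ has exactly two rays and $V$ is regular.
\end{enumerate}
\end{thmd}

For example, on $\PP^n$ with $n\geq2$, toric vector bundles of every rank split over $\N\oplus\Z\epsilon$, but not over $\mathbb U$. Theorems C and D leave out only the case of a non-divisorial fan over a base with a ring factor. That case contains the classical question of which complete toric varieties over a field carry nontrivial toric vector bundles \cite{Pay09}, and we do not settle it.

\subsection{Organization of the paper}
Section \ref{sec: prelim} collects the linear algebra that we need. In Section \ref{sec: Klyachko} we prove Theorem A. In Section \ref{sec: zsf} we prove the splitting statements of Theorem B. In Section \ref{sec: families} we study deformations and degenerations of split bundles. In Section \ref{sec: classification} we construct non-split bundles and finish the proofs of Theorems B, C and D.

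\section{Preliminaries}\label{sec: prelim}

\subsection{Semirings and modules}
Semirings are commutative, and the base $R$ is nonzero. An ideal is a submodule of $R$, and $\Spec R$ is the space of all prime ideals. A semiring is \emph{local} if its non-units form an ideal. As for rings, every proper ideal lies in a maximal ideal, maximal ideals are prime, and the localizations $R_\fp$ are local. The kernel of a linear map is the preimage of $0$.

A module $E$ is \emph{finite projective} if it is a retract of some $R^n$. Equivalently, it has a dual basis: $\id_E=\sum_j e_jf_j$ with $e_j\in E$ and $f_j\in E^\vee$, where $ef$ denotes the map $x\mapsto f(x)e$. In this case $E^\vee$ and $\End(E)$ are finite projective and commute with base change. Note that a retract need not be a direct summand.

The ideal $V=V(R)$ is a group under addition, and $a+b\in V$ implies $a,b\in V$. Thus $R$ is zero-sum-free when $V=0$, and a ring when $V=R$. Clearing denominators gives $V(R_\fp)=VR_\fp$. If $V\not\subseteq\fp$, then $R_\fp$ is a local ring, and we write $k(\fp)$ for its residue field.

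We have $1+V\subseteq R^\times$ if and only if $V$ lies in every maximal ideal $\fm$. Indeed, if $V\not\subseteq\fm$, then $V+\fm=R$, so $1-t\in\fm$ for some $t\in V$. If $V\subseteq\fm$ and $t\in V$, then $1+t\notin\fm$, since $(1+t)-t=1$.

Let $I$ be an ideal which is a group under addition. We write $R/I$ for the quotient by the congruence $x\sim x+i$, $i\in I$. Two elements $x,x'$ of a module $E$ have the same image in $E\otimes_RR/I$ exactly when $x'=x+y$ for some $y$ in the group $IE$. The semiring $R/V$ is zero-sum-free.

\begin{lem}\label{lem: invertible}
Let $R$ be local, and let $I$ be a proper ideal which is a group under addition.
\begin{enumerate}
\item A square matrix with units on the diagonal and with all other entries in $I$ is invertible.
\item If $P$ is finite projective and $\nu:P\to IP$ is linear, then $\id_P+\nu$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
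If $u$ is a unit and $i\in I$, then $u+i$ is a unit, because $(u+i)-i=u$. Adding $i$ times one row to another is an invertible operation, and it preserves the hypothesis of (1). Such operations make the matrix diagonal.

For (2), write $P$ as the image of an idempotent matrix $p$. The matrix $1+\nu p$ is invertible by (1) and commutes with $p$. So it restricts to an automorphism of $P$.
\end{proof}

In what follows, locally free means Zariski-locally free of finite rank.

\begin{lem}\label{lem: summand}
A direct summand of a locally free module is locally free.
\end{lem}
\begin{proof}
We may assume that the module is $R^n$, with complementary projectors $q$ and $q'$. If a finite projective module is free at a prime, then by clearing denominators it is free in a neighborhood. So we may assume that $R$ is local.

The case of a ring is standard. Otherwise $V$ is a proper ideal. Since $q+q'=1$, the off-diagonal entries of $q$ and $q'$ lie in $V$, and for each $i$ one of $q_{ii},q'_{ii}$ is a unit. Take the $i$-th column of $q$ or of $q'$ accordingly. These vectors form a basis of $R^n$ by Lemma \ref{lem: invertible}, and those taken from $q$ form a basis of $\im q$.
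\end{proof}

\begin{lem}\label{lem: orthogonal}
Let $q,q'$ be endomorphisms of a finite projective module $E$, with $q+q'=\id$ and $q'q=0$. Suppose that $E$ is locally free, or that $a+a=a$ implies $a=0$ in $R$. Then $q$ and $q'$ are idempotent and $qq'=0$.
\end{lem}
\begin{proof}
We have $q=(q+q')q=q^2$ and $q'=q'(q+q')=q'^2$. Hence
\[
qq'=q(q+q')q'=qq'+qq'.
\]
This settles the second case, since $E$ embeds in some $R^n$.

In the first case we may assume $E=R^n$. The off-diagonal entries of $q$ and $q'$ lie in $V$. So does $q'_{ii}q_{ii}$, being a summand of $(q'q)_{ii}=0$. Thus every entry $a$ of $qq'$ lies in $V$ and satisfies $a+a=a$, which forces $a=0$.
\end{proof}

\subsection{Toric sheaves}
Let $N$ be a lattice with dual $\Lambda$, and let $\Delta$ be a finite fan in $N_{\mathbb R}$. The scheme $X_R$ is glued from the spectra $U_\sigma$ of the semirings $R[U_\sigma]=R[\sigma^\vee\cap\Lambda]$, and the torus $G=\Spec R[\Lambda]$ acts on it. We write $\chi^u$ for the monomial attached to $u\in\Lambda$.

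The group $\PL(\Delta)$ consists of the functions on $|\Delta|$ which agree on each cone with an element of $\Lambda$. It is ordered pointwise. For a ray $\rho$ with primitive generator $v_\rho$ we abbreviate $\varphi(v_\rho)$ to $\varphi(\rho)$. For the fan of faces of $\sigma$, this group is $\Lambda_\sigma=\Lambda/(\sigma^\perp\cap\Lambda)$.

We use the standard equivalence between $A$-modules and quasi-coherent sheaves on $\Spec A$ \cite{TV09,BJ24}. Call a sheaf \emph{dualizable} if it is locally a retract of some $\cO^n$. On $\Spec A$ these are exactly the finite projective modules. Indeed, such a sheaf, its dual and its sheaf of endomorphisms are quasi-coherent. Clearing denominators in local dual bases then shows that the ideal of those $a\in A$ for which $a\cdot\id$ has the form $\sum e_jf_j$ lies in no prime.

A \emph{toric sheaf} is a dualizable sheaf $\mathcal E$ on $X_R$ with a $G$-linearization. This is a family of linear maps $x^*\mathcal E\to(gx)^*\mathcal E$, for $R$-algebras $A$ and $(g,x)\in G(A)\times X_R(A)$, which is natural in $A$ and defines an action. For vector bundles this is \cite[Definition 4.1]{JMT24}.

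By Yoneda's lemma, a linearization over $U_\sigma$ is a coaction $m\mapsto\sum_u\chi^u\otimes p_u(m)$ on $M_\sigma=\Gamma(U_\sigma,\mathcal E)$, compatible with the coaction on $R[U_\sigma]$. The coaction axioms say that the $p_u$ are orthogonal idempotents with sum $\id$, so they define a grading. Hence a toric sheaf is a family of $\Lambda$-graded finite projective $R[U_\sigma]$-modules $M_\sigma$, together with compatible graded isomorphisms
\[
M_\sigma\otimes_{R[U_\sigma]}R[U_\tau]\simeq M_\tau,\qquad \tau\preceq\sigma.
\]

\section{Klyachko theorem over an arbitrary semiring}\label{sec: Klyachko}

In this section $R$ is any semiring. We first describe the linear algebra data, and then compare them with toric sheaves.

\begin{mydef}
A \emph{filtered module} is a finite projective $R$-module $E$ with a decreasing filtration by submodules $\{E^\rho(i)\}_{i\in\Z}$ for each ray $\rho$ of $\Delta$. A linear map is \emph{filtered} if it respects all the filtrations.

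For a finite projective module $P$ and $\varphi\in\PL(\Delta)$, let $P(\varphi)$ be the filtered module with $P^\rho(i)=P$ for $i\leq\varphi(\rho)$ and $P^\rho(i)=0$ otherwise. A filtered module is \emph{split} if it is isomorphic to a finite sum $\bigoplus_\varphi P_\varphi(\varphi)$. It is \emph{weakly split} if it is a retract, by filtered maps, of a finite sum $\bigoplus_jR(\varphi_j)$.
\end{mydef}

A filtered map $R(\varphi)\to R(\psi)$ is zero unless $\varphi\leq\psi$. The words ``on $\sigma$'' will mean that $\Delta$ is replaced by the fan of faces of $\sigma$.

\begin{mydef}\label{def: Klyachko}
A linear endomorphism $q$ of a filtered module $E$ \emph{has weight} $\varphi\in\PL(\Delta)$ if
\[
q(E)\subseteq E^\rho(\varphi(\rho))\quad\text{and}\quad q\bigl(E^\rho(\varphi(\rho)+1)\bigr)=0\qquad\text{for every ray }\rho.
\]
A \emph{partition} of $E$ is a finite sum $\id_E=\sum_\varphi q_\varphi$ in which $q_\varphi$ has weight $\varphi$. A \emph{Klyachko module} is a filtered module which has a partition $\id_E=\sum_{u\in\Lambda_\sigma}q^\sigma_u$ on every cone $\sigma\in\Delta$.
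\end{mydef}

An endomorphism of weight $\varphi$ is filtered. Endomorphisms of weight $\varphi$ are closed under sums, and under composition on either side with filtered endomorphisms. We put
\[
E^\sigma_\varphi=\bigcap_{\rho\preceq\sigma}E^\rho(\varphi(\rho)),\qquad \Gamma(E,\varphi)=\bigcap_{\rho}E^\rho(\varphi(\rho)).
\]
Thus $\Gamma(E,\varphi)$ is the module of filtered maps $R(\varphi)\to E$.

\begin{lem}\label{lem: partitions}
Let $E$ be a Klyachko module with partitions $(q^\sigma_u)$.
\begin{enumerate}
\item For $\rho\preceq\sigma$ we have
\begin{equation}\label{eq: filtration}
E^\rho(i)=\sum_{u(\rho)\geq i}\im q^\sigma_u=\bigcap_{u(\rho)<i}\ker q^\sigma_u.
\end{equation}
In particular, $E^\rho(i)$ is subtractive: if it contains $x$ and $x+y$, then it contains $y$.
\item The map $\sum_{u(\rho)\geq i}q^\sigma_u$ is a retraction of $E$ onto $E^\rho(i)$, and $\sum_{u\geq\varphi|_\sigma}q_u^\sigma$ is a retraction onto $E^\sigma_\varphi$.
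\item For all cones $\sigma$ and $\tau$ we have
\begin{equation}\label{eq: equations}
\sum_uq_u^\sigma=\id,\qquad q^\sigma_uq^\tau_w=0\ \text{ if }u(\rho)<w(\rho)\text{ for some ray }\rho\preceq\sigma\cap\tau.
\end{equation}
Conversely, finite families of endomorphisms of a finite projective module which satisfy \eqref{eq: equations} are partitions for a unique structure of Klyachko module.
\end{enumerate}
\end{lem}
\begin{proof}
By definition, the sum in \eqref{eq: filtration} is contained in $E^\rho(i)$, which is contained in the intersection. The intersection is contained in the sum because $x=\sum_uq_u^\sigma x$. In (2), each term that occurs has image in the stated submodule, and each omitted term kills it.

The equations \eqref{eq: equations} are immediate. Conversely, they give
\[
\sum_{w(\rho)\geq i}\im q^\tau_w\subseteq\bigcap_{u(\rho)<i}\ker q^\sigma_u\subseteq\sum_{u(\rho)\geq i}\im q^\sigma_u
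\]
for all $\sigma,\tau$ containing $\rho$. By symmetry these are equalities, so \eqref{eq: filtration} defines the required filtrations.
\end{proof}

For a homomorphism $R\to R'$, we filter $E_{R'}=E\otimes_RR'$ by the submodules generated by the images of the $E^\rho(i)$. Partitions of $E$ give partitions of $E_{R'}$. By Lemma \ref{lem: partitions}(2), the modules $E^\rho(i)$ and $E^\sigma_\varphi$ are finite projective and commute with base change.

We filter $E^\vee$ by letting $(E^\vee)^\rho(i)$ be the annihilator of $E^\rho(1-i)$. Transposition changes weight $u$ to weight $-u$. So the dual of a Klyachko module is a Klyachko module, and by \eqref{eq: filtration} its formation commutes with base change. The filtered maps $E\to R(\varphi)$ are the elements of $\Gamma(E^\vee,-\varphi)$.

\begin{pro}\label{pro: weakly split}
A filtered module $E$ is weakly split if and only if it has a partition. Split modules are weakly split. The converse holds if $E$ is locally free, or if $a+a=a$ implies $a=0$ in $R$.
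\end{pro}
\begin{proof}
A composite of filtered maps $E\to R(\varphi)\to E$ has weight $\varphi$, so a weakly split module has a partition. Conversely, let $(q_\varphi)$ be a partition and let $(e_j,f_j)$ be a dual basis. Since $q_\psi q_\varphi=0$ unless $\varphi\leq\psi$, we have
\[
\id=\sum_{\varphi\leq\psi}q_\psi q_\varphi=\sum_{\varphi\leq\psi}\sum_j q_\psi(e_j)\,(f_j\circ q_\varphi).
\]
Here $f_j\circ q_\varphi:E\to R(\varphi)$ is filtered, and $q_\psi(e_j)\in\Gamma(E,\psi)\subseteq\Gamma(E,\varphi)$. So $E$ is weakly split.

The projectors of a split module form a partition. For the last assertion we use induction on the number of nonzero terms in a partition. Let $\varphi$ be maximal with $q_\varphi\neq0$, and put $q=q_\varphi$ and $q'=\sum_{\psi\neq\varphi}q_\psi$. Then $q'q=0$, so $q$ and $q'$ are orthogonal idempotents by Lemma \ref{lem: orthogonal}. They are filtered, and hence $E=qE\oplus q'E$ as filtered modules. The identity of $qE$ has weight $\varphi$, so $qE=(qE)(\varphi)$. The maps $q'q_\psi q'$ with $\psi\neq\varphi$ give a shorter partition of $q'E$.
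\end{proof}

The passage between gradings and filtrations below is the classical one, as presented in \cite[\S 2]{Pay08}.

\begin{mythm}\label{thm: Klyachko}
Taking the fiber at the identity of $G$ gives an equivalence between the category of toric sheaves on $X_R$ and the category of Klyachko modules. It restricts to an equivalence between toric vector bundles and locally free filtered modules which are split on every cone.
\end{mythm}
\begin{proof}
Let $(M_\sigma)$ be a toric sheaf. The monomials are units of $R[\Lambda]$, so $M_{\{0\}}=\bigoplus_uE\chi^u$, where $E$ is the part of degree zero. The module $E$ is also the fiber at the identity, so it is finite projective.

Fix $\sigma$ and choose a graded surjection
\[
F=\bigoplus_{j=1}^n\chi^{-u_j}R[U_\sigma]\longrightarrow M_\sigma.
\]
It has a section $s$. Sending a homogeneous element $m$ to the component of $s(m)$ of the same degree gives a graded section. Thus $M_\sigma$ is a graded retract of $F$. It follows that $M_\sigma\to M_{\{0\}}$ is injective, since the corresponding map for $F$ is injective. Define
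\[
E^\rho(i)=\{x\in E\mid x\chi^{-u}\in M_\rho\},
\]
where $u\in\Lambda$ is any element with $u(\rho)=i$. Then
\begin{equation}\label{eq: Rees}
M_\sigma=\bigoplus_{u\in\Lambda}E^\sigma_u\,\chi^{-u}.
\end{equation}
Indeed, this holds for $F$, whose filtered module on $\sigma$ is $\bigoplus_jR(u_j)$, and it passes to graded retracts. We also see that $E$ is weakly split on $\sigma$. So $E$ is a Klyachko module.

Conversely, let $E$ be a Klyachko module, and define $M_\sigma$ by \eqref{eq: Rees}. By Proposition \ref{pro: weakly split}, $E$ is a retract on $\sigma$ of some $\bigoplus_jR(u_j)$. The modules $M_\tau$, for $\tau\preceq\sigma$, are therefore compatible retracts of the modules $\bigoplus_j\chi^{-u_j}R[U_\tau]$. Hence $M_\sigma$ is finite projective and $M_\sigma\otimes R[U_\tau]\to M_\tau$ is an isomorphism. The two constructions are mutually inverse.

A morphism of toric sheaves is determined by its restriction to the torus, which is given by an $R$-linear map of fibers. By \eqref{eq: Rees}, a linear map arises in this way exactly when it is filtered.

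The fiber of a vector bundle is locally free. If $E$ is locally free, then it is split on each cone by Proposition \ref{pro: weakly split}. In that case $M_\sigma\simeq E\otimes_RR[U_\sigma]$ as an ungraded module, so the sheaf is a vector bundle.
\end{proof}

The line bundle $\cO(\varphi)$ is the one corresponding to $R(\varphi)$. So a toric sheaf splits, or weakly splits, exactly when its Klyachko module does. Over an idempotent semifield, Theorem \ref{thm: Klyachko} upgrades the bijection of \cite[Theorem F]{JMT24} to an equivalence of categories.

\begin{myeg}
The hypothesis on $R$ in Proposition \ref{pro: weakly split} is sharp. Suppose that $a+a=a\neq0$, and let $\Delta$ be the fan of $\mathbb A^1$. The matrix $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ is a filtered idempotent of $R(1)\oplus R(0)$. Its image $E$ is weakly split, with $E^\rho(1)=R\cdot(1,0)$. A complement to this submodule would contain an element $z=(c,1)$. Since the matrix fixes $z$, we would have $z+a(1,0)=z$, which is impossible in a direct sum. So $E$ is not split.
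\end{myeg}

\section{Splitting over zero-sum-free semirings}\label{sec: zsf}

In this section we multiply the partitions on the various cones to obtain a global one. A single product does not suffice, but a high power of it does.

\begin{mythm}\label{thm: zero-sum-free}
Let $R$ be zero-sum-free and let $\Delta$ be any fan. Then every toric sheaf on $X_R$ weakly splits. Every toric vector bundle has a unique decomposition $\bigoplus_\varphi P_\varphi\otimes_R\cO(\varphi)$, and the $P_\varphi$ are locally free.
\end{mythm}
\begin{proof}
Let $E$ be a Klyachko module. It embeds in some $R^n$, so a sum in $E$ vanishes only if all of its terms vanish. By the description of $E^\rho(i)$ as an intersection of kernels in \eqref{eq: filtration}, if a sum lies in $E^\rho(i)$, then so do all of its terms. Applying this to $x=\sum_uq^\sigma_ux$, we see that each $q^\sigma_u$ respects the filtrations at \emph{all} rays of $\Delta$.

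List the cones as $\sigma_1,\dots,\sigma_k$. Let $B$ be the finite set of tuples $\mathbf u=(u_1,\dots,u_k)$ such that $q^{\sigma_s}_{u_s}\neq0$ for all $s$, and put $b_{\mathbf u}=q^{\sigma_1}_{u_1}\cdots q^{\sigma_k}_{u_k}$. Expand
\[
\id=\Bigl(\sum_{\mathbf u\in B}b_{\mathbf u}\Bigr)^{|B|+1}.
\]
In each term some tuple $\mathbf u$ occurs twice. So the term has the form
\[
w=\alpha\, b_{\mathbf u}\,\beta\, b_{\mathbf u}\,\gamma
\]
with $\alpha,\beta,\gamma$ filtered.

Suppose that $u_s(\rho)<u_r(\rho)$ for a common ray $\rho$ of $\sigma_s$ and $\sigma_r$. Taking one factor from each copy of $b_{\mathbf u}$, we find in $w$ a product $q^{\sigma_s}_{u_s}\,\eta\,q^{\sigma_r}_{u_r}$ with $\eta$ filtered. The image of $\eta q^{\sigma_r}_{u_r}$ lies in $E^\rho(u_r(\rho))$, which $q^{\sigma_s}_{u_s}$ kills. So $w=0$.

Hence, if $w\neq0$, the $u_s$ agree on common rays and glue to some $\varphi\in\PL(\Delta)$. Every ray lies in some $\sigma_s$, and $w$ is a product of filtered maps one of which has weight $\varphi|_{\sigma_s}$ on $\sigma_s$. So $w$ has weight $\varphi$. Collecting the terms by weight gives a partition of $E$. The existence statements now follow from Proposition \ref{pro: weakly split} and Lemma \ref{lem: summand}.

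For uniqueness, let $E=\bigoplus P_\varphi(\varphi)=\bigoplus P'_\psi(\psi)$. Write $x\in P_\varphi$ as $\sum x_\psi$ with $x_\psi\in P'_\psi$. Since $P_\varphi$ is the kernel of an endomorphism of $E$, each $x_\psi$ lies in $P_\varphi$. A nonzero element of $P_\varphi$ lies in $E^\rho(i)$ exactly when $i\leq\varphi(\rho)$, and likewise for $P'_\psi$. So $x_\psi=0$ for $\psi\neq\varphi$. Thus $P_\varphi\subseteq P'_\varphi$, and equality follows by symmetry.
\end{proof}

\begin{cor}\label{cor: line bundles}
If $R$ is zero-sum-free and $\Spec R$ is irreducible, then every toric vector bundle on $X_R$ is a direct sum of toric line bundles, uniquely up to order.
\end{cor}
\begin{proof}
By \cite[Theorem 4.7]{JMT20}, in the form recalled in \cite[\S 2]{JMT24}, a vector bundle on an irreducible scheme covered by spectra of zero-sum-free semirings is a direct sum of line bundles, uniquely up to order. Apply this on $\Spec R$, to each $P_\varphi$ for existence and to the fiber $E$ for uniqueness.
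\end{proof}

This applies to $\N$, to $\mathbb R_{\geq0}$, and to every zero-sum-free semiring without zero divisors. For idempotent semifields it is \cite[Theorem D]{JMT24}. Over $\N$ and $\mathbb R_{\geq0}$, Proposition \ref{pro: weakly split} shows that every toric sheaf splits.

\section{Splitting in families}\label{sec: families}

For a Klyachko module $E$ over $R$, let $W(E)\subseteq\Spec R$ be the set of primes $\fp$ such that $E_{R_\fp}$ is weakly split. In this section we show how (C1) and (C2) control this set.

\begin{lem}\label{lem: local}
The set $W(E)$ is open, and $E$ is weakly split if and only if $W(E)$ contains every maximal ideal. A Klyachko module over a field is split if it becomes split over an extension field.
\end{lem}
\begin{proof}
By \eqref{eq: filtration}, an endomorphism $q$ has weight $\varphi$ if and only if, for every ray $\rho$,
\[
q^\rho_u\,q=0\ \text{ when }u(\rho)<\varphi(\rho),\qquad q\,q^\rho_u=0\ \text{ when }u(\rho)>\varphi(\rho).
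\]
These are finitely many linear equations. So the module $H_\varphi\subseteq\End(E)$ of solutions commutes with localization, and with extension of fields.

Let $J=\{r\in R\mid r\cdot\id\in\sum_\varphi H_\varphi\}$. By Proposition \ref{pro: weakly split}, $E$ is weakly split exactly when $J=R$, and $\fp\in W(E)$ exactly when $J\not\subseteq\fp$. Over a field, the condition $\id\in\sum_\varphi H_\varphi$ is unaffected by extension of scalars.
\end{proof}

\subsection{Deformations}
Lifting a splitting by means of the vanishing of $H^1$ is a classical method, which goes back to Horrocks \cite{Hor64}; see also \cite{Hal14}. We need a form of it which does not use additive cancellation.

For a Klyachko module $E$ over a ring and $\varphi\in\PL(\Delta)$, let $C^\bullet(E,\varphi)$ be the \v Cech complex with terms
\[
C^p(E,\varphi)=\bigoplus_{(\tau_0,\dots,\tau_p)\in\Delta^{p+1}}E_\varphi^{\tau_0\cap\dots\cap\tau_p}.
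\]
A $1$-cocycle is a family $c_{\sigma\tau}\in E_\varphi^{\sigma\cap\tau}$ with $c_{\sigma\tau}+c_{\tau\upsilon}=c_{\sigma\upsilon}$. It is a coboundary if $c_{\sigma\tau}=z_\sigma-z_\tau$ for some $z_\sigma\in E^\sigma_\varphi$.

\begin{lem}\label{lem: H1}
Assume \textup{(C1)}. If $E$ is a split filtered module over a field $k$, then $H^1(C^\bullet(E,\varphi))=0$ for all $\varphi$.
\end{lem}
\begin{proof}
We may assume that $E=k(\psi)$. Then $E^\sigma_\varphi$ is $0$ if $\sigma$ contains a ray of $S=\Delta_+(\varphi-\psi)$, and is $k$ otherwise. Given a cocycle, put $y_\sigma=c_{\sigma,\{0\}}$, so that $c_{\sigma\tau}=y_\sigma-y_\tau$. If $\sigma$ contains $\rho\in S$, then $y_\sigma=y_\rho$. Since $S$ is connected, there is $y\in k$ such that $y_\sigma=y$ for all cones containing a ray of $S$. Take $z_\sigma=y_\sigma-y$.
\end{proof}

\begin{pro}\label{pro: deformation}
Assume \textup{(C1)}. Let $R$ be a local semiring, let $I$ be a proper ideal which is a group under addition, and let $E$ be a Klyachko module over $R$. If $\bar E=E_{R/I}$ is weakly split, then so is $E$.
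\end{pro}
\begin{proof}
Let $A=R\otimes_\N\Z$. Then $I$ is an $A$-module. We may assume $I\neq0$, so that $A\neq0$. Fix $\varphi$ and put $C^\bullet=C^\bullet(E_A,\varphi)$. This is a complex of finite projective $A$-modules.

We first show that $H^1(I\otimes_AC^\bullet)=0$. The image of $I$ in $A$ is an ideal, and $1+I$ consists of units. So this image lies in every maximal ideal $\fn$ of $A$. Therefore $E_{A/\fn}$ is a base change of $\bar E$, and it is split by Proposition \ref{pro: weakly split}. Lemma \ref{lem: H1} gives $H^1(C^\bullet\otimes_A A/\fn)=0$. Over the local ring $A_\fn$, the complex $C^0\to C^1\to C^2$ is the direct sum of a contractible complex and a complex of finite free modules whose differentials vanish modulo $\fn$. The middle term of the latter must be zero. As this holds for all $\fn$, we get $H^1(M\otimes_AC^\bullet)=0$ for every $A$-module $M$.

For a finite projective $R$-module $P$ we have $I\otimes_AP_A=I\otimes_RP=IP$. So we have shown that every cocycle $c_{\sigma\tau}\in IE_\varphi^{\sigma\cap\tau}$ has the form $z_\sigma-z_\tau$ with $z_\sigma\in IE^\sigma_\varphi$. We also note that $P\cap IE=IP$ whenever $P\subseteq E$ is a retract.

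Next we show that $\Gamma(E,\varphi)\to\Gamma(\bar E,\varphi)$ is surjective. Let $x\in E$ have image in $\Gamma(\bar E,\varphi)$, and let $\pi_\sigma$ be the retraction onto $E^\sigma_\varphi$ from Lemma \ref{lem: partitions}. Then $x$ and $\pi_\sigma x$ have the same image in $\bar E$, so $\pi_\sigma x=x+y_\sigma$ for some $y_\sigma\in IE$. From
\[
\pi_\sigma x=\pi_\tau x+(y_\sigma-y_\tau)
\]
and subtractivity we obtain $y_\sigma-y_\tau\in E_\varphi^{\sigma\cap\tau}\cap IE=IE_\varphi^{\sigma\cap\tau}$. Hence $y_\sigma-y_\tau=z_\sigma-z_\tau$ with $z_\sigma\in IE^\sigma_\varphi$. The element $y=y_\sigma-z_\sigma$ of the group $IE$ does not depend on $\sigma$, and $x+y=\pi_\sigma x-z_\sigma$ lies in $E^\sigma_\varphi$ for all $\sigma$. This is the required lift.

The same argument applies to $E^\vee$. Write $\id_{\bar E}=\sum_j\bar e_j\bar f_j$ with $\bar e_j\in\Gamma(\bar E,\varphi_j)$ and $\bar f_j\in\Gamma(\bar E^\vee,-\varphi_j)$, and lift these elements. We obtain a filtered endomorphism $h=\sum_je_jf_j$ of $E$ which factors through $\bigoplus_jR(\varphi_j)$, and $h=\id+\nu$ with $\nu\in I\End(E)$. By subtractivity, $\nu$ maps $E^\rho(i)$ into $E^\rho(i)\cap IE=IE^\rho(i)$. Lemma \ref{lem: invertible}(2) shows that $h$ is bijective on $E$ and on each $E^\rho(i)$. So $h^{-1}$ is filtered, and $\id=h^{-1}h$ factors through $\bigoplus_jR(\varphi_j)$.
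\end{proof}

\subsection{Degenerations}
We measure the failure of a generic splitting to extend by a nonnegative piecewise linear function. It is built from the Lov\'asz extension \cite{Lov83} of a submodular function.

\begin{pro}\label{pro: degeneration}
Assume \textup{(C2)}. Let $D$ be a discrete valuation ring with fraction field $K$, and let $E$ be a Klyachko module over $D$. If $E_K$ is split, then so is $E$.
\end{pro}
\begin{proof}
Identify $E_K$ with $\bigoplus_{j=1}^nK(\varphi_j)$, so that $E$ is a lattice in $K^n$. Write $[j]=\{1,\dots,j\}$. For $S\subseteq[n]$, let $K^S$ be the corresponding coordinate subspace and put $E_S=E\cap K^S$. For $v\in|\Delta|\cap N$ put
\[
S(v,i)=\{j\mid\varphi_j(v)\geq i\}.
\]
Since $E^\rho(i)$ is a direct summand of $E$, it equals $E_{S(v_\rho,i)}$.

Choose a lattice point $v_0$ in the relative interior of the cone $\sigma_0$ from (C2), and order the indices so that $\varphi_1(v_0)\geq\dots\geq\varphi_n(v_0)$. The lattice $E$ has a triangular basis, whose $j$-th vector lies in $K^{[j]}$. After rescaling the coordinates we may assume that its diagonal entries are $1$.

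Let $\delta(S)$ be the valuation of the determinant of a basis of $E_S\subseteq K^S$. Computing with a triangular basis of $E_S$ gives
\begin{equation}\label{eq: delta}
\delta(S)=\sum_{j\in S}\min\{\val(x_j)\mid x\in E_{S\cap[j]}\}.
\end{equation}
By our normalization every term is nonnegative, and $\delta([j])=0$ for $0\leq j\leq n$. The exact sequence
\[
0\to E_{S\cap S'}\to E_S\oplus E_{S'}\to E_S+E_{S'}\to0
\]
shows that the determinant of the sublattice $E_S+E_{S'}$ of $E_{S\cup S'}$ has valuation $\delta(S)+\delta(S')-\delta(S\cap S')$. Hence
\[
\delta(S\cap S')+\delta(S\cup S')\leq\delta(S)+\delta(S').
\]
In particular, the sets $S$ with $\delta(S)=0$ are closed under intersection.

For $v\in|\Delta|\cap N$ define
\[
d(v)=\sum_{i\in\Z}\delta(S(v,i)).
\]
The sum is finite and nonnegative. We claim that $d$ is the restriction of an element of $\PL(\Delta)$.

Fix a cone $\sigma$. Since $E$ is split on $\sigma$, it has a basis $c_1,\dots,c_n$ which identifies it on $\sigma$ with $\bigoplus_jD(w_j)$, where $w_j\in\Lambda_\sigma$. The matrix with columns $c_j$ is a filtered isomorphism $\bigoplus K(w_j)\to\bigoplus K(\varphi_j|_\sigma)$. Group its rows and columns by their weights $u\in\Lambda_\sigma$. The matrix and its inverse are block triangular for the partial order on $\Lambda_\sigma$. So the diagonal blocks are square and invertible. Let $\delta_u$ be the valuation of the determinant of the block of weight $u$.

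For $v\in\sigma\cap N$, the vectors $c_j$ with $w_j(v)\geq i$ lie in $K^{S(v,i)}$, and there are $|S(v,i)|$ of them. They therefore form a basis of $E_{S(v,i)}$, and
\[
\delta(S(v,i))=\sum_{u(v)\geq i}\delta_u.
\]
Taking $i\ll0$ gives $\sum_u\delta_u=0$. Summing over $i$ then gives $d(v)=\sum_u\delta_u\,u(v)$, which proves the claim.

Each $S(v_0,i)$ has the form $[j]$, so $d(v_0)=0$. As $d$ is nonnegative and linear on $\sigma_0$, it vanishes on $\sigma_0$. By (C2), $d=0$. Thus $\delta(S(v_\rho,i))=0$ for all $\rho$ and $i$, and so $\delta$ vanishes on the sets
\[
Y_j=\{l\mid\varphi_l\geq\varphi_j\}=\bigcap_\rho S(v_\rho,\varphi_j(\rho)).
\]
By \eqref{eq: delta} there is $b_j\in E_{Y_j\cap[j]}$ with $j$-th coordinate $1$. The $b_j$ have determinant $1$, so they form a basis of $E$. If $j\in S(v_\rho,i)$, then $Y_j\subseteq S(v_\rho,i)$. Hence the $b_j$ with $j\in S(v_\rho,i)$ form a basis of $E^\rho(i)$. This says that $E\simeq\bigoplus_jD(\varphi_j)$.
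\end{proof}

\begin{cor}\label{cor: clopen}
Assume \textup{(C1)} and \textup{(C2)}. If $E$ is a Klyachko module over a ring $A$, then $W(E)$ is open and closed in $\Spec A$.
\end{cor}
\begin{proof}
By Proposition \ref{pro: deformation}, applied to the maximal ideal of $A_\fp$, we have $\fp\in W(E)$ if and only if $E_{k(\fp)}$ is split. By Lemma \ref{lem: local}, the formation of $W(E)$ therefore commutes with base change along ring homomorphisms.

By Lemma \ref{lem: partitions}(3), $E$ is given by finitely many matrices subject to equations. So it is defined over a finitely generated subring, and we may assume that $A$ is noetherian. For primes $\fp\subsetneq\fp'$ there is then a map from the spectrum of a discrete valuation ring to $\Spec A$ which sends the generic point to $\fp$ and the closed point to $\fp'$ \cite[7.1.9]{EGA2}. Proposition \ref{pro: degeneration} shows that $W(E)$ is stable under specialization. Being open, it is a union of irreducible components, and so it is closed.
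\end{proof}

\section{Classification of the splitting cases}\label{sec: classification}

We first show that the failure of (C1) or of (C2) produces non-split bundles.

\begin{pro}\label{pro: rank two}
Suppose that $\Delta_+(\varphi)$ is disconnected for some $\varphi\in\PL(\Delta)$, and that every toric vector bundle of rank two on $X_R$ splits. Then $V$ is regular. If $\varphi$ also takes a negative value, then $V=0$.
\end{pro}
\begin{proof}
Write $\Delta_+(\varphi)=S_1\sqcup S_2$, where both sets are nonempty and no cone contains a ray from each. Let $t\in V$, and consider the vectors
\[
a_1=(1,0),\qquad a_2=(1,t),\qquad b=(0,1)
\]
in $R^2$. Since $-t\in R$, both $(a_1,b)$ and $(a_2,b)$ are bases. For $s=1,2$ let $E_s$ be $R^2$ filtered as $(Ra_s)(\varphi)\oplus(Rb)(0)$. The filtrations of $E_1$ and $E_2$ agree at every ray with $\varphi(\rho)\leq0$.

Let $E$ be $R^2$ with the filtrations of $E_2$ at the rays of $S_2$, and those of $E_1$ at all other rays. On each cone $E$ agrees with $E_1$ or with $E_2$. So it defines a toric vector bundle, which splits by assumption.

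For $\rho\in S_s$ we have $E^\rho(1)=Ra_s$. Since $E$ is split, there is a filtered retraction $q$ of $E$ onto $Ra_1$. Write $q(b)=\mu a_1$. Then $q(a_2)=(1+\mu t)a_1$ lies in $Ra_2$, which means that $(1+\mu t)t=0$. Hence $t=(-\mu t)t$, and substituting this equation into itself gives $t=\mu^2t^3\in t^2R$.

If $\varphi(\rho)<0$ for some ray $\rho$, then $q$ also preserves $E^\rho(0)=Rb$. In that case $\mu=0$, and so $t=0$.
\end{proof}

The second construction is a family of Euler-type extensions whose class is multiplied by $1-T$.

\begin{pro}\label{pro: Euler}
Suppose that $\Delta$ satisfies \textup{(C1)} but not \textup{(C2)}, and that $1+V\not\subseteq R^\times$. Then $X_R$ carries a toric vector bundle which does not split.
\end{pro}
\begin{proof}
As (C2) fails, there are nonzero functions $\varphi_1,\dots,\varphi_n\geq0$ in $\PL(\Delta)$ such that on each cone at least one of them vanishes. We construct a bundle over $\mathbb U=\N+T\Z[T]$. Let $b_1,\dots,b_n$ be the standard basis of $\mathbb U^n\subseteq\Z[T]^n$, and put
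\[
e_0=b_1+\dots+b_n,\qquad e_l=b_l\quad(1\leq l<n),\qquad e_n=b_n-Te_0.
\]
Then $e_1+\dots+e_n=(1-T)e_0$.

For $1\leq j\leq n$, let $\mathcal B_j$ be the list $(e_1,\dots,e_n)$ with $e_j$ replaced by $e_j+Te_0$. Its sum is $e_0$. So it generates $\Z[T]^n$, and is a basis of this module. Its matrix is the identity modulo $T$, and the same is then true of the inverse matrix. Both matrices thus have entries in $\mathbb U$, so $\mathcal B_j$ is a basis of $\mathbb U^n$.

Filter $E=\mathbb U^n$ by
\[
E^\rho(i)=E\quad(i\leq0),\qquad E^\rho(i)=\sum_{l\geq 1,\ \varphi_l(\rho)\geq i}\mathbb Ue_l\quad(i>0).
\]
If $\varphi_j$ vanishes on $\sigma$, then $\mathcal B_j$ identifies $E$ with $\bigoplus_l\mathbb U(\varphi_l)$ on $\sigma$. So $E$ defines a toric vector bundle.

Choose $t\in V$ and a maximal ideal $\fm$ with $1-t\in\fm$. Then $t\notin\fm$, so the field $k=k(\fm)$ is defined. Since $t$ has a negative, there is a homomorphism $\mathbb U\to R$ with $T\mapsto t$, and $T$ maps to $1$ in $k$. It suffices to show that $E_k$ is not split, for then $E_R$ is not split.

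Over $k$ the vectors $e_1,\dots,e_n$ have sum zero and span a hyperplane $Q$. As filtered modules, $E_k=Q\oplus(ke_0)(0)$. With $F=\bigoplus_lk(\varphi_l)$, we have an exact sequence
\[
0\longrightarrow k(0)\xrightarrow{(1,\dots,1)}F\xrightarrow{(e_1,\dots,e_n)}Q\longrightarrow0,
\]
in which $k(0)$ has the induced filtrations. On a cone where $\varphi_j$ vanishes, the basis $(e_l)_{l\neq j}$ of $Q$ gives a filtered section of $F\to Q$.

It follows that any $x\in\Gamma(Q,\psi)$ has lifts $x_\sigma\in F^\sigma_\psi$. The differences $x_\sigma-x_\tau$ form a cocycle in $C^1(k(0),\psi)$, which is a coboundary by Lemma \ref{lem: H1}. So $x$ lifts to $\Gamma(F,\psi)$.

Suppose that $E_k$ is split. Then its retract $Q$ is split by Proposition \ref{pro: weakly split}. Lifting a basis adapted to the splitting, we get a filtered section $Q\to F$, and hence a filtered retraction $F\to k(0)$. But no $\varphi_l$ is $\leq0$, so every filtered map $F\to k(0)$ is zero. This is a contradiction.
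\end{proof}

\begin{mythm}\label{thm: classification}
Let $R$ be a semiring with no ring factor, and let $\Delta$ be any fan. The following are equivalent.
\begin{enumerate}
\item[(a)] Every toric vector bundle on $X_R$ splits.
\item[(b)] Every toric sheaf on $X_R$ weakly splits.
\item[(c)] One of the following holds: \textup{(1)} $V=0$; \textup{(2)} $\Delta$ satisfies \textup{(C1)} and $1+V\subseteq R^\times$; \textup{(3)} $\Delta$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
\end{mythm}
\begin{proof}
Proposition \ref{pro: weakly split} shows that (b) implies (a).

Assume (a), and let $0\neq t\in V$. If (C1) failed, Proposition \ref{pro: rank two} would give $t=t^2r$ for some $r\in R$. Then $tr$ would be a nonzero idempotent in $V$, which is excluded. So (C1) holds, and Proposition \ref{pro: Euler} gives (2) or (3). Thus (a) implies (c).

Assume (c), and let $E$ be a Klyachko module. Case (1) is Theorem \ref{thm: zero-sum-free}, so suppose that (C1) holds. Let $\fp$ be a prime containing $V$. Then $I=V(R_\fp)$ is a proper ideal of $R_\fp$, and $R_\fp/I$ is zero-sum-free. Theorem \ref{thm: zero-sum-free} and Proposition \ref{pro: deformation} give $\fp\in W(E)$. In case (2) this covers all maximal ideals, and we conclude by Lemma \ref{lem: local}.

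In case (3), let $Z$ be the complement of $W(E)$. It is closed, and we have just seen that it is covered by the open sets $\Spec R[1/t]$ with $t\in V$. Each $R[1/t]$ is a ring, so $Z$ is also open by Corollary \ref{cor: clopen}. There is therefore an idempotent $e\in R=\Gamma(\Spec R,\cO)$ which is $1$ on $Z$ and $0$ outside $Z$. It has an additive inverse locally. Additive inverses are unique, so they glue, and $e\in V$. As $R$ has no ring factor, $e=0$. So $Z$ is empty and $E$ is weakly split.
\end{proof}

\begin{myeg}
Suppose that $\Delta$ is complete and $\PL(\Delta)=\Lambda$, as for Eikelberg's threefold \cite[Example 3.5]{Eik92}. Condition (C2) holds, since a nonnegative linear function on $N_{\mathbb R}$ is zero. Condition (C1) also holds. Indeed, if $\Delta_+(u)=S_1\sqcup S_2$ were disconnected, the cones with a ray in $S_1$ and those with a ray in $S_2$ would separate the half-space $\{u>0\}$ into two nonempty relatively closed sets.

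So every toric vector bundle on $X_R$ splits whenever $R$ has no ring factor. Over a field, Payne \cite{Pay09} constructed nontrivial toric vector bundles of rank two on Eikelberg's threefold, and these cannot split. Thus the hypothesis on $R$ cannot be dropped from Theorem \ref{thm: classification}.
\end{myeg}

\begin{mythm}\label{thm: divisorial}
Let $R$ be any semiring and let $\Delta$ be divisorial. Every toric vector bundle on $X_R$ splits if and only if one of the following holds: \textup{(1)} $V=0$; \textup{(2)} $\Delta$ satisfies \textup{(C1)} and $1+V\subseteq R^\times$; \textup{(3)} $\Delta$ consists of the faces of one cone; \textup{(4)} $\Delta$ has exactly two rays and $V$ is regular.
\end{mythm}
\begin{proof}
The sufficiency of (1) and (2) was proved above without any hypothesis on ring factors. That of (3) is part of Theorem \ref{thm: Klyachko}.

In case (4) we may assume that the two rays do not lie in a common cone. Let $\fm$ be a maximal ideal. If $t\in V\cap\fm$ and $t=t^2r$, then $t(1-tr)=0$ and $1-tr\notin\fm$, so $t$ vanishes in $R_\fm$. Hence $R_\fm$ is zero-sum-free if $V\subseteq\fm$, and is a field otherwise. Over a field, two filtrations have a common adapted basis. Any pair of integers on the two rays defines an element of $\PL(\Delta)$, so such a basis gives a splitting. We conclude by Theorem \ref{thm: zero-sum-free}, Lemma \ref{lem: local} and Proposition \ref{pro: weakly split}.

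Conversely, suppose that every toric vector bundle splits, and that (1) and (3) fail. Then each cone $\sigma$ misses some ray, so $\theta_\sigma\neq0$. Thus (C2) fails. If (C1) holds, Proposition \ref{pro: Euler} gives (2).

Otherwise choose $\varphi$ with $\Delta_+(\varphi)=S_1\sqcup S_2$, where $|S_1|\geq|S_2|\geq1$ and no cone contains a ray from each set. By Proposition \ref{pro: rank two}, $V$ is regular and $\varphi\geq0$. Let $\varphi'$ be equal to $\varphi$ on the cones with a ray in $S_2$, and to $0$ on the other cones. These prescriptions agree on rays, so $\varphi'\in\PL(\Delta)$. Fix $\rho\in S_1$. For integers $m'\gg m\gg0$, the function
\[
\varphi+m'\varphi'-m\theta_\rho
\]
is positive on the disconnected set $S_2\cup\{\rho\}$ and negative on all other rays. Since $V\neq0$, Proposition \ref{pro: rank two} shows that there are no other rays. So $|S_1|=|S_2|=1$, and (4) holds.
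\end{proof}

For a simplicial fan, any integer values on the rays define an element of $\PL(\Delta)$ after scaling. So (C1) says in this case that any two rays lie in a common cone. We obtain the following.

\begin{cor}\label{cor: examples}
Let $R$ be any semiring.
\begin{enumerate}
\item Every toric vector bundle on $\PP^1_R$ splits if and only if $V$ is regular.
\item For $n\geq2$, every toric vector bundle on $\PP^n_R$ splits if and only if $1+V\subseteq R^\times$.
\item Every toric vector bundle of rank two on $(\PP^1\times\PP^1)_R$ splits if and only if $R$ is zero-sum-free.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (2) follow from Theorem \ref{thm: divisorial}. For (3), use Theorem \ref{thm: zero-sum-free}, and apply Proposition \ref{pro: rank two} to $\varphi(x,y)=|x|-|y|$.
\end{proof}

Together with Proposition \ref{pro: weakly split} and the results of Section \ref{sec: zsf}, part (3) completes the proof of Theorem B.

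\end{document}
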